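\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\setenumerate[0]{label=(\roman*)}
\usepackage{hyperref}

\DeclareMathOperator*{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\x}{\mathbf{x}}
\renewcommand{\v}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\h}{{\underline{h}}}
\newcommand{\y}{{\underline{y}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[Exponents in the polynomial Szemer\'edi theorem]{Explicit and degree-independent exponents in the multidimensional polynomial Szemer\'edi theorem over finite fields}
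\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P_1,\dots,P_t$ be linearly independent polynomials of degree at most $d$ vanishing at $0$, and let $\v_1,\dots,\v_t\in\FF_p^D$ be nonzero. Subsets of $\FF_p^D$ with no nontrivial configuration
$$\x,\ \x+\v_1P_1(y),\ \dots,\ \x+\v_tP_t(y)$$
are known to have $O(p^{D-c})$ elements, where $c>0$ is an unspecified function of $d$ and $t$. We show that $1/c$ can be taken to be a tower of twos of height $5d$. If the polynomials have few monomials and are told apart by their terms of low degree, we obtain an exponent that does not depend on $d$, for configurations of any length. For three arbitrary monomials we obtain an absolute exponent. The proof replaces PET induction by a procedure that deletes one monomial at a time, at a cost independent of its degree.
\end{abstract}

\maketitle

\section{Introduction}

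We study the exponent in Kuca's finite-field version \cite{Kuca1, Kuca2} of the multidimensional polynomial Szemer\'edi theorem \cite{BL}. Put $T(0)=1$ and $T(n+1)=2^{T(n)}$. Let $P_1,\dots,P_t$ be linearly independent polynomials with zero constant terms. Their \emph{breadth} is the least value of
$$d_0+\#\{e>d_0:\ y^e\text{ occurs in some }P_i\}$$
over all $d_0\geq1$ for which the truncations of $P_1,\dots,P_t$ to degree $d_0$ are nonzero and pairwise non-proportional. The breadth lies between $t$ and the largest of the degrees.

\begin{theorem}\label{bounds}
For every $d$ there is $C>0$ with the following property. Let $p$ be a prime, let $\v_1,\dots,\v_t\in\FF_p^D$ be nonzero, and let $P_1,\dots,P_t\in\FF_p[y]$ be linearly independent polynomials of degree at most $d$ with zero constant terms. Then every $A\subseteq\FF_p^D$ with $|A|\geq Cp^{D-c}$ contains
\begin{equation}\label{configuration}
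\x,\ \x+\v_1P_1(y),\ \dots,\ \x+\v_tP_t(y)
\end{equation}
for some $\x$ and some $y\neq0$, where we may take
\begin{enumerate}
\item $c=1/T(5d)$ in all cases;
\item $c=1/T(5k)$ if $P_1,\dots,P_t$ have breadth $k$;
\item $c=1/T(15)$ if $t=3$ and $P_1,P_2,P_3$ are monomials.
\end{enumerate}
\end{theorem}

Part (iii) gives one exponent for all the configurations
$$(x_1,x_2,x_3),\ (x_1+y^{d_1},x_2,x_3),\ (x_1,x_2+y^{d_2},x_3),\ (x_1,x_2,x_3+y^{d_3})$$
with distinct $d_1,d_2,d_3\geq1$. Part (ii) applies to configurations of every length. For instance, the polynomials
$$P_i(y)=y+iy^2+y^{d_i},\qquad 2<d_1<\dots<d_t,$$
have breadth at most $t+2$ when $p>t$. The exponent $1/T(5t+10)$ therefore serves for all choices of $d_1,\dots,d_t$.

We deduce Theorem \ref{bounds} from a counting estimate and its corollary.

\begin{theorem}\label{count}
With the hypotheses and the values of $c$ of Theorem \ref{bounds}, all $1$-bounded $f_0,\dots,f_t:\FF_p^D\to\CC$ satisfy
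$$\EE_{\x,y}f_0(\x)\prod_{i=1}^tf_i(\x+\v_iP_i(y))=\EE_\x f_0(\x)\prod_{i=1}^t\EE_{n}f_i(\x+\v_in)+O_d(p^{-(t+1)c}).$$
\end{theorem}

\begin{corollary}\label{nonnegative}
In the same setting, every $f:\FF_p^D\to[0,1]$ satisfies
$$\EE_{\x,y}f(\x)\prod_{i=1}^tf(\x+\v_iP_i(y))\geq\Big(\EE_\x f(\x)\Big)^{t+1}-O_d(p^{-(t+1)c}).$$
\end{corollary}

Adding constants to the $P_i$ affects none of these results, since the main term in Theorem \ref{count} is unchanged when $f_i$ is translated along $\v_i$. In particular, the results apply to integer polynomials of distinct positive degrees and nonzero integer vectors once $p$ is large, which is the setting of \cite{Kuca1}.

For $t=2$, work of Bourgain and Chang \cite{BC} was followed by explicit exponents that do not depend on the polynomials. These are due to Peluse \cite{Pel18} and Dong, Li and Sawin \cite{DLS} in one dimension, and to Han, Lacey and Yang \cite{HLY} and Li, Shen, Truong and Wu \cite{LSTW} for corners. For general $t$, power savings were obtained by Peluse \cite{Pel19} when $D=1$, and by Kuca for distinct degrees \cite{Kuca1} and for linearly independent polynomials \cite{Kuca2}. He and Shao \cite{HS} extended them to block independent vector polynomials, which we do not treat. These four papers rest on PET induction \cite{Ber, BL}, a nested recursion whose depth grows with the degree; see \cite{Pre} for a discussion of its length. Their exponents are not computed, and Peluse describes the dependence on the polynomials as extremely poor. To our knowledge, Theorem \ref{bounds} gives the first explicit exponent for general $t$. It also appears to give the first degree-independent exponents for $t\geq3$, other than those obtained from a fixed family by a change of variable.

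The statement one would most like is that $c$ depends on $t$ alone for all linearly independent polynomials. We do not prove this. In particular, our exponent for four or more monomials still depends on their degrees.

\subsection*{Notation}
The letter $G$ denotes a finite-dimensional vector space over $\FF_p$. In averages, $\x$ ranges over $G$ and scalar variables range over $\FF_p$ unless stated otherwise. We write $e_p(n)=e^{2\pi in/p}$, $\C z=\overline z$ and $\Delta_\w f(\x)=f(\x)\overline{f(\x+\w)}$. A function is \emph{$1$-bounded} if $|f|\leq1$, and \emph{$\v$-invariant} if it equals $\EE(f|\v)(\x)=\EE_nf(\x+n\v)$. A \emph{copy} of $f$ is a translate of $f$ or of $\overline f$. For $\h,\h'\in\FF_p^r$ and $\omega\in\{0,1\}^r$, the tuple $\h^\omega$ has $j$-th entry $h_j$ if $\omega_j=0$ and $h_j'$ if $\omega_j=1$.

Implied constants, and sufficiently large constants $C$, may depend on $d$ and on the number of functions in the average at hand. That number is always bounded in terms of $d$ in our applications. The theorems are trivial for bounded $p$, so we assume that $p$ is large in terms of these parameters.

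\section{Box norms along vectors}

For subspaces $W_1,\dots,W_s$ of $G$, the box norm of $f:G\to\CC$ is given by
$$\|f\|_{W_1,\dots,W_s}^{2^s}=\EE_\x\EE_{\w_1\in W_1,\dots,\w_s\in W_s}\Delta_{\w_1}\cdots\Delta_{\w_s}f(\x).$$
A vector in the subscript stands for its span, and $\|f\|_{U^s(\v)}$ is the box norm along $s$ copies of $\v$. Thus $\|f\|_\v=\|\EE(f|\v)\|_2$. We use the following standard facts (see \cite[Section 2.1]{Kuca2}). A box norm is symmetric in the subspaces and takes the same value on all copies of $f$. It does not decrease when a subspace is appended, and it does not increase when one is enlarged. Also $\EE_{\w\in W}\|\Delta_\w f\|_{W_1,\dots,W_s}^{2^s}=\|f\|_{W_1,\dots,W_s,W}^{2^{s+1}}$. Hence
\begin{equation}\label{derivative}
\EE_{\w\in W}\|\Delta_\w f\|_{\w_1,\dots,\w_s}\leq\|f\|^2_{\w_1,\dots,\w_s,\v}\qquad\text{for every }\v\in W.
\end{equation}

Let $s\geq1$ and $g,b_1,\dots,b_s:\FF_p^s\to\CC$, where $b_j$ is $1$-bounded and does not depend on $h_j$. Applying the Cauchy--Schwarz inequality $s$ times gives
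\begin{equation}\label{box1}
\Big|\EE_\h g(\h)\prod_{j=1}^sb_j(\h)\Big|^{2^s}\leq\EE_{\h,\h'}\prod_{\omega\in\{0,1\}^s}\C^{|\omega|}g(\h^\omega).
\end{equation}
If the $b_j$ are also allowed to depend on $\x$, then H\"older's inequality yields
\begin{equation}\label{box2}
\Big|\EE_{\x,\h}f(\x+h_1\w_1+\dots+h_s\w_s)\prod_{j=1}^sb_j(\x,\h)\Big|\leq\|f\|_{\w_1,\dots,\w_s}.
\end{equation}
In particular, if $g_j$ is $1$-bounded and $\w_j$-invariant, then
\begin{equation}\label{box3}
\Big|\EE_\x f(\x)g_1(\x)\cdots g_s(\x)\Big|\leq\|f\|_{\w_1,\dots,\w_s}.
\end{equation}

We call $u$ a \emph{$\v$-eigenfunction} with eigenvalue $\psi:G\to\FF_p$ if $u$ is $1$-bounded, $\psi$ is $\v$-invariant, and $u(\x+n\v)=u(\x)e_p(\psi(\x)n)$ for all $\x,n$. Box norms of degree $2$ have the following well-known inverse theorem.

\begin{lemma}\label{inverse}
Let $f$ be $1$-bounded and $\v\neq\mathbf0$.
\begin{enumerate}
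\item There is a $\v$-invariant $\psi$ such that $u(\x)=\overline{\EE_nf(\x+n\v)e_p(\psi(\x)n)}$ is a $\v$-eigenfunction with eigenvalue $\psi$ and $\EE_\x f(\x)u(\x)\geq\|f\|_{\v,\v}^4$.
\item If $\v,\w$ are linearly independent, there are a $1$-bounded $\w$-invariant $u'$ and a $1$-bounded $\v$-invariant $u''$ with $\EE_\x f(\x)u'(\x)u''(\x)\geq\|f\|_{\v,\w}^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), choose $\psi$ on each line in direction $\v$ so as to maximise $|u|$. Then $\EE fu=\|u\|_2^2$. By Parseval's identity, $|u|^2$ dominates the sum of the fourth powers of the moduli of the Fourier coefficients of $f$ on that line. For (ii), use coordinates on each coset of the plane spanned by $\v,\w$, and fix the best $a',b'$ in $\EE_{a,b,a',b'}f(a,b)\overline{f(a',b)f(a,b')}f(a',b')$. A unimodular constant on each coset makes the resulting correlation nonnegative.
\end{proof}

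The only exponential sum estimate we need is Weil's \cite{Weil}.

\begin{lemma}\label{Weil}
If $P\in\FF_p[y]$ and $1\leq\deg P<p$, then $|\EE_ye_p(P(y))|\leq(\deg P-1)p^{-1/2}$.
\end{lemma}

\section{The outline of the argument}

Part (i) of Theorem \ref{bounds} follows from part (ii). We therefore fix $P_1,\dots,P_t$ and let $k$ be their breadth, except that we take $k=3$ in the case of three monomials. Put
$$s=T(5k-3),\qquad K=2^{6s^2},$$
so that $t\leq k\leq s$ and $s\geq4$. As in \cite{Kuca1}, the induction requires operators twisted by phases. Given $I\subseteq\{1,\dots,t\}$, nonzero vectors $\v_j\in G$ for $j\in I$, $1$-bounded functions $f_j$, and arbitrary maps $\phi_j:G\to\FF_p$ for $j\in\{1,\dots,t\}\setminus I$, let
\begin{equation}\label{operator}
\Lambda=\EE_{\x,y}f_0(\x)\prod_{j\in I}f_j(\x+\v_jP_j(y))\prod_{j\notin I}e_p(\phi_j(\x)P_j(y)).
\end{equation}
We write $\phi=(\phi_j)_{j\notin I}$. The proof has two parts.

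\begin{proposition}\label{control}
For every $i\in I$ there are nonzero $\w_1,\dots,\w_s\in G$, which may depend on all the data in \eqref{operator}, such that
$$|\Lambda|^{s^3}\ll\|f_i\|_{\w_1,\dots,\w_s}+p^{-1/2}.$$
\end{proposition}

\begin{proposition}\label{twisted count}
If $\dim G\leq t$ and $\gamma=\frac12K^{-|I|-\dim G}$, then
$$\Lambda=\EE_\x f_0(\x)1_{\phi(\x)=0}\prod_{j\in I}\EE(f_j|\v_j)(\x)+O(p^{-\gamma}).$$
\end{proposition}

The new work is in Proposition \ref{control}. We first show that all but one of the functions in an average can be eliminated with no information about the shifts, using only the commutativity of translations. Doing this twice makes a chosen monomial $y^e$ cancel. The many variables so created range over a set invariant under dilations, and restricting to one line through the origin gives a one-variable average with no new monomials. This replaces induction on the degree by induction on the number of monomials. The shifts must stay distinct throughout, and this is the role of the truncations in the definition of breadth. Three monomials need an extra argument to reach that position. Sections \ref{section elimination} and \ref{section control} carry this out.

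Proposition \ref{control} says nothing about the directions $\w_j$. In Section \ref{section lowering} we turn each of them into $\v_i$ and then lower the degree of the norm. That section adapts known methods and keeps track of the exponents. Degree lowering is due to Peluse \cite{Pel19} and Peluse and Prendiville \cite{PP}, with multidimensional versions in \cite{Kuca1,Kuca2}. Changing the directions is a form of the smoothing technique of Frantzikinakis and Kuca \cite{FK,Kuca2}. The use of a counting estimate with one invariant function, proved by induction on the dimension, appears in the work of He and Shao \cite{HS}.

\section{Eliminating functions and monomials}\label{section elimination}

Put $\Phi(n)=2^{2^{n-1}-1}$. The next lemma is an analytic counterpart of Gaussian elimination without division.

\begin{lemma}\label{elimination}
Let $L$ be a set of $n\geq2$ letters, let $*\in L$, and put $m=2^{n-1}$. There is a set $S\subseteq L^m$ of $\Phi(n)$ words, all rearrangements of one another, and a map $\iota:S\to\{0,1\}$ with the following property. For every $G$, every nonempty finite set $Y$, all maps $\q_a:Y\to G$ and all $1$-bounded $f_a$,
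$$\Big(\EE_{y\in Y}\Big|\EE_\x\prod_{a\in L}f_a(\x+\q_a(y))\Big|\Big)^{|S|}\leq\EE_{\y\in Y^m}\Big|\EE_\x\prod_{\sigma\in S}\C^{\iota(\sigma)}f_*\Big(\x+\sum_{l=1}^m\q_{\sigma_l}(y_l)\Big)\Big|.$$
\end{lemma}

\begin{proof}
All $y$-variables in this proof range over $Y$. For a word $\sigma$, write $\bQ_\sigma(\y)=\sum_{l:\sigma_l\neq*}\q_{\sigma_l}(y_l)$. For each nonempty $J\subseteq L\setminus\{*\}$ we construct signs $\iota$ and a set $S$ of $2^{2^{|J|}-1}$ words of length $2^{|J|}$ in the alphabet $J\cup\{*\}$. The words will be rearrangements of one another, and each will have exactly one $*$, in a position $\ell(\sigma)$. For all $1$-bounded $g:G\times Y\to\CC$ and $f_a$, they will satisfy
\begin{equation}\label{weighted}
\Big|\EE_{\x,y}g(\x,y)\prod_{a\in J}f_a(\x+\q_a(y))\Big|^{|S|}\leq\EE_{\x,\y}\prod_{\sigma\in S}\C^{\iota(\sigma)}g(\x+\bQ_\sigma(\y),y_{\ell(\sigma)}).
\end{equation}
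The lemma follows on taking $J=L\setminus\{*\}$ and $g(\x,y)=\theta(y)f_*(\x+\q_*(y))$ with a suitable unimodular $\theta$.

For any function $W$, the Cauchy--Schwarz inequality and two translations of $\x$ give
\begin{equation}\label{swap}
\Big|\EE_{\x,y}W(\x,y)f_b(\x+\q_b(y))\Big|^2\leq\EE_{\x,y,y'}W(\x+\q_b(y'),y)\overline{W(\x+\q_b(y),y')}.
\end{equation}
This is \eqref{weighted} for $J=\{b\}$ and $S=\{{*}b,\,b{*}\}$.

Suppose that $S$ has been constructed for $J$, and let $b\notin J\cup\{*\}$. Put $W(\x,y)=g(\x,y)\prod_{a\in J}f_a(\x+\q_a(y))$, and let $\delta^2$ be the left-hand side of \eqref{swap}. For fixed $y'$, apply \eqref{weighted} in the variable $y$, with the functions $f_a(\cdot+\q_b(y'))$ and the weight
$$(\x,y)\mapsto g(\x+\q_b(y'),y)\overline{W(\x+\q_b(y),y')}.$$
Let $\sigma^b$ denote $\sigma$ with $*$ replaced by $b$. By H\"older's inequality,
$$\delta^{2|S|}\leq\EE_{\y}\EE_{\x,y'}\prod_{\sigma\in S}\C^{\iota(\sigma)}\Big[g(\x+\bQ_\sigma(\y)+\q_b(y'),y_{\ell(\sigma)})\overline{W(\x+\bQ_{\sigma^b}(\y),y')}\Big].$$
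Now fix $\y$ and expand $W$. For each $a\in J$, all occurrences of $f_a$ combine into a single $1$-bounded function of $\x+\q_a(y')$. We may therefore apply \eqref{weighted} in the variable $y'$, with the product of the occurrences of $g$ as the weight. This bounds $\delta^{2|S|^2}$ by
$$\EE_{\x,\y,\y'}\prod_{\sigma,\tau\in S}\C^{\iota(\sigma)+\iota(\tau)}\Big[g(\x+\bQ_\sigma(\y)+\bQ_{\tau^b}(\y'),y_{\ell(\sigma)})\overline{g(\x+\bQ_{\sigma^b}(\y)+\bQ_\tau(\y'),y'_{\ell(\tau)})}\Big].$$
This is \eqref{weighted} for $J\cup\{b\}$ and the concatenated words $\sigma\tau^b$ and $\sigma^b\tau$. These $2|S|^2$ words are distinct and are rearrangements of one another.
\end{proof}

Let $E\subseteq\{1,\dots,d\}$. A \emph{system} with exponents in $E$ is a family $\Q=(f_a,\q_a)_{a\in L}$ with $|L|\geq2$, where $f_a:G\to\CC$ is $1$-bounded and the shift $\q_a$ has the form $\q_a(y)=\sum_{e\in E}\bb_{a,e}y^e$ with $\bb_{a,e}\in G$. Its \emph{size} is $|L|$, and we put
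$$\Gamma(\Q)=\EE_y\Big|\EE_\x\prod_{a\in L}f_a(\x+\q_a(y))\Big|.$$
For $E_0\subseteq E$, the system is \emph{$E_0$-separated} if the polynomials $\q_a^0(y)=\sum_{e\in E_0}\bb_{a,e}y^e$ are pairwise distinct. We return from many variables to one as follows.

\begin{lemma}\label{dilation}
Let $\Omega\subseteq\FF_p^N$ be invariant under multiplication by nonzero scalars, with $|\Omega|\ll R$. For $a\in L$, let $f_a$ be $1$-bounded and let $\bQ_a:\FF_p^N\to G$ be a sum of homogeneous polynomial maps with degrees in $E$. Suppose that
$$\sum_{\y\in\Omega}\Big|\EE_\x\prod_{a\in L}f_a(\x+\bQ_a(\y))\Big|\geq\eta R>0.$$
Then for at least $\eta R/2$ points $\y\in\Omega$, the system with shifts $z\mapsto\bQ_a(z\y)$ has $\Gamma\gg\eta$.
\end{lemma}

\begin{proof}
Call the summand $B(\y)$. The function $B'(\y)=\EE_{z\neq0}B(z\y)$ is at most $1$ and has the same sum over $\Omega$. So at least $\eta R/2$ points satisfy $B'(\y)\geq\eta R/(2|\Omega|)$. Finally, $\Gamma\geq B'(\y)/2$.
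\end{proof}

The next lemma is the main step. The exponents in it do not involve $e$ or $d$.

\begin{lemma}\label{removal}
Let $\Q$ be an $E_0$-separated system of size $n$ with exponents in $E$. Let $f$ be one of its functions, and let $e\in E\setminus E_0$. Put $n_1=\Phi(n)$ and $n_2=\Phi(n_1)$. Suppose that $\Gamma(\Q)\geq\delta$ and $\delta^{n_1n_2}\geq Cp^{-1/2}$. Then there is an $E_0$-separated system $\Q'$ of size $n_2$, with exponents in $E\setminus\{e\}$, whose functions are all copies of $f$ and which satisfies $\Gamma(\Q')\gg\delta^{n_1n_2}$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{elimination} with $Y=\FF_p$ and $f_*=f$. We obtain a set $S\subseteq L^m$ of $n_1$ words with $\EE_\y B(\y)\geq\delta^{n_1}$, where
$$B(\y)=\Big|\EE_\x\prod_{\sigma\in S}\C^{\iota(\sigma)}f\Big(\x+\sum_l\q_{\sigma_l}(y_l)\Big)\Big|.$$
Partition $\FF_p^m$ into the fibres $Y$ of the map $\y\mapsto(y_l^e-y_1^e)_{2\leq l\leq m}$. There are at most $p^{m-1}$ nonempty fibres, each of size $O(p)$. On each of them apply Lemma \ref{elimination} again, now with the alphabet $S$. We obtain a set $S'\subseteq S^M$ of $n_2$ words, where $M=2^{n_1-1}\leq n_2$. The set $S'$ and its signs do not depend on the fibre.

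View each $\Sigma\in S'$ as an $m\times M$ array $(\Sigma_{lj})$ of letters of $L$ whose columns lie in $S$. Likewise, view each point of $Y^M$ as an array $(y_{lj})$ whose columns lie in $Y$. For suitable $f_\Sigma\in\{f,\overline f\}$, the function
$$B_1((y_{lj}))=\Big|\EE_\x\prod_{\Sigma\in S'}f_\Sigma\Big(\x+\sum_{l,j}\q_{\Sigma_{lj}}(y_{lj})\Big)\Big|$$
satisfies
$$\sum_{Y^M}B_1\geq|Y|^{M-n_2}\Big(\sum_YB\Big)^{n_2}\gg p^M\Big(\frac1p\sum_YB\Big)^{n_2}.$$
Let $\Omega$ be the union of the sets $Y^M$, and put $R=p^{m+M-1}$. Then $|\Omega|\ll R$. Summing over the fibres and using H\"older's inequality gives
\begin{equation}\label{mass}
\sum_\Omega B_1\gg\delta^{n_1n_2}R.
\end{equation}

The set $\Omega$ consists of the arrays for which
\begin{equation}\label{additive array}
y_{lj}^e=a_l+b_j\qquad(1\leq l\leq m,\ 1\leq j\leq M)
\end{equation}
for some $a_l,b_j\in\FF_p$, and each array in $\Omega$ has exactly $p$ such representations. In particular, $\Omega$ is invariant under dilations. On $\Omega$, the part of degree $e$ of the shift attached to $\Sigma$ equals
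$$\sum_la_l\sum_j\bb_{\Sigma_{lj},e}+\sum_jb_j\sum_l\bb_{\Sigma_{lj},e}.$$
The row sums do not depend on $\Sigma$, because any two arrays in $S'$ differ by a permutation of the columns. The column sums do not depend on $\Sigma$, because any two words in $S$ are rearrangements of each other. A translation of $\x$ therefore deletes the monomial $y^e$ from every $\q_a$ without changing $B_1$ on $\Omega$.

It remains to ensure separation. We claim that for $\Sigma\neq\Sigma'$, only $O(Rp^{-1/2})$ points of $\Omega$ satisfy
\begin{equation}\label{collision}
\sum_{l,j}\big(\q^0_{\Sigma_{lj}}-\q^0_{\Sigma'_{lj}}\big)(y_{lj})=\mathbf0.
\end{equation}
Choose an entry $(l_0,j_0)$ where the arrays differ. Since $\Q$ is $E_0$-separated, some linear functional on $G$ turns \eqref{collision} into an equation $\sum_{l,j}Q_{lj}(y_{lj})=0$ in which $Q_{l_0j_0}$ is a nonzero polynomial with exponents in $E_0$. By \eqref{additive array} and orthogonality, the number of solutions in $\Omega$ is
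$$R\EE_\xi\EE_{(a_l),(b_j)}\prod_{l,j}g_{lj}^\xi(a_l+b_j),\qquad\text{where}\quad g_{lj}^\xi(a)=\sum_{y:\,y^e=a}e_p(\xi Q_{lj}(y)).$$
We have $|g_{lj}^\xi|\leq d$, so $\xi=0$ contributes $O(R/p)$. For $\xi\neq0$, the Fourier coefficients of $g=g^\xi_{l_0j_0}$ are $\EE_ye_p(\xi Q_{l_0j_0}(y)-\zeta y^e)$. Since $e\notin E_0$, they are $O(p^{-1/2})$ by Lemma \ref{Weil}. Fixing every variable except $a=a_{l_0}$ and $b=b_{j_0}$ leaves an average $\EE_{a,b}g_1(a)g_2(b)g(a+b)$ with $g_1,g_2=O(1)$. This is $O(p^{-1/2})$ by Parseval's identity, which proves the claim.

By \eqref{mass}, the lower bound on $\delta$ and Lemma \ref{dilation}, some point of $\Omega$ satisfies none of the equations \eqref{collision} and gives a system with $\Gamma\gg\delta^{n_1n_2}$. The $E_0$-parts of its shifts differ at $z=1$, so it is $E_0$-separated.
\end{proof}

\begin{proposition}\label{separated}
Let $|E|=k$, and let $E_0\subseteq E$ be either a singleton or an interval $\{1,\dots,d_0\}$. Let $\Q$ be an $E_0$-separated system of size at most $T(k+1)$ with exponents in $E$, and let $f$ be one of its functions. If $\Gamma(\Q)\geq\delta$ and $\delta^{s^2}\geq Cp^{-1/2}$, then there are nonzero $\w_1,\dots,\w_s$ with $\|f\|_{\w_1,\dots,\w_s}\gg\delta^{s^2}$.
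\end{proposition}

\begin{proof}
Use Lemma \ref{removal} to delete the exponents outside $E_0$ one at a time. If $E_0$ is an interval, choose $y_0$ at which the derivatives of the resulting shifts $\q_a$ are pairwise distinct; this excludes only $O(1)$ values. Replace $\q_a(y)$ by $\q_a(y+y_0)-\q_a(y_0)$ and translate $f_a$ accordingly. This preserves $\Gamma$ and gives a $\{1\}$-separated system with exponents in $E_0$. Then delete the exponents $2,\dots,d_0$.

In either case we have applied Lemma \ref{removal} exactly $k-1$ times. Since $\Phi(n)\leq2^{2^n}$, the final size is at most $T(k+1+4(k-1))=s$. Since $T(j+2)\geq T(j)^2$, the total exponent of $\delta$ is at most $\prod_{j=1}^{2k-2}T(k+1+2j)\leq s^2$. This also shows that each application was legitimate.

The final shifts are $\bb_ay^e$ for a single $e$ and distinct vectors $\bb_a$. One of the functions, say $f_*$, is a copy of $f$. As $y\mapsto y^e$ is at most $d$-to-one, the Cauchy--Schwarz inequality gives
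$$\delta^{2s^2}\ll\EE_y\Big|\EE_\x\prod_af_a(\x+\bb_ay)\Big|^2=\EE_{\w\in G}\EE_{\x,y}\prod_a\Delta_\w f_a(\x+\bb_ay).$$
On $G\times\FF_p$, the factor indexed by $a$ is $(-\bb_a,1)$-invariant. By \eqref{box3}, the inner average is at most the box norm of $\Delta_\w f_*$ along the nonzero vectors $\bb_*-\bb_a$, $a\neq*$. Now apply \eqref{derivative} with $W=G$, and append nonzero directions until there are $s$ of them.
\end{proof}

\section{Controlling counting operators by box norms}\label{section control}

Let $E$ be the set of the three exponents in the monomial case. Otherwise let $d_0$ attain the minimum in the definition of breadth, and let $E$ consist of $1,\dots,d_0$ and the larger exponents that occur in the $P_j$. In both cases $|E|=k$. We first dispose of $f_0$ and the phases. Differencing would take about $d$ steps, so we use a moment instead.

\begin{lemma}\label{phases}
Let $N=2k+2$ and $I\neq\emptyset$, and let $\mathcal B\subseteq\FF_p^2$ have $O(p)$ elements. Suppose that $|\Lambda|\geq\delta$ and $\delta^N\geq C/p$. Then there are nonzero $y_1,\dots,y_N$, with $(y_l,y_{l'})\notin\mathcal B$ whenever $l\neq l'$, such that the system
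$$\big(\C^lf_j,\ z\mapsto\v_jP_j(y_lz)\big)_{j\in I,\ 1\leq l\leq N}$$
has $\Gamma\gg\delta^N$.
\end{lemma}

\begin{proof}
Put $g(\x,y)=\prod_{j\in I}f_j(\x+\v_jP_j(y))$ and $R=p^{N-k}$. Let $\Omega\subseteq\FF_p^N$ be defined by the equations $\sum_l(-1)^ly_l^e=0$ for $e\in E$. By H\"older's inequality, positivity and orthogonality,
$$\delta^N\leq\EE_\x\sum_{\xi\in\FF_p^E}\Big|\EE_yg(\x,y)e_p\Big(\sum_{e\in E}\xi_ey^e\Big)\Big|^N=\frac1R\sum_{\y\in\Omega}\EE_\x\prod_{l=1}^N\C^lg(\x,y_l).$$
By orthogonality and Lemma \ref{Weil}, the number of points of $\Omega$ with two prescribed coordinates is
$$\ll p^{N-2-k}\big(1+p^{k-(N-2)/2}\big)\ll R/p^2.$$
So $|\Omega|\ll R$, and only $O(R/p)$ points have a zero coordinate or a pair of coordinates in $\mathcal B$. Lemma \ref{dilation} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{control} when $k$ is the breadth]
Let $\delta=|\Lambda|$. We may assume that $\delta^{s^3}\geq Cp^{-1/2}$. Let $Q_j$ be the truncation of $P_j$ to degree $d_0$. Apply Lemma \ref{phases} with
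$$\mathcal B=\{(y,y'):\ \v_jQ_j(y)=\v_{j'}Q_{j'}(y')\text{ for some }j,j'\in I\},$$
which has $O(p)$ elements because the $Q_j$ are nonconstant. The resulting system is $\{1,\dots,d_0\}$-separated. Indeed, the truncated shifts indexed by $(j,l)$ and $(j',l')$ differ at $z=1$ if $l\neq l'$. If $l=l'$ and $j\neq j'$, they differ because $y_l\neq0$ and $Q_j,Q_{j'}$ are not proportional. The size of the system is at most $k(2k+2)\leq T(k+1)$, and $N\leq s$. Proposition \ref{separated} now gives the result.
\end{proof}

For three monomials, no single exponent separates the shifts. The next lemma removes the offending functions, provided that their shifts are multiples of one monomial.

\begin{lemma}\label{linear class}
Let $e\neq e_0$ lie in $E$. Let $\Q$ be a system with exponents in $E$ whose members are of two kinds: $r\geq1$ of them have shifts of the form $\bb_jz^e$, and the other $n\geq1$ carry copies of $f$ and have nonzero, pairwise distinct coefficients of $z^{e_0}$. Suppose that $\Gamma(\Q)\geq\delta$ and $\delta^{2^r}\geq C/p$. Then there is an $\{e_0\}$-separated system of $2^rn$ copies of $f$, with exponents in $E$ and with $\Gamma\gg\delta^{2^r}$.
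\end{lemma}

\begin{proof}
Let $\Omega$ be the set of $(z_\omega)_{\omega\in\{0,1\}^r}$ such that $z_\omega^e=a+\omega\cdot\h$ for some $a\in\FF_p$ and $\h\in\FF_p^r$. It is invariant under dilations and has $O(p^{r+1})$ elements. On it, $a$ and the $h_j$ are given by forms of degree $e$ in the $z_\omega$. For any $W$ and any $1$-bounded $g_j$, we have
\begin{equation}\label{cube}
\Big|\EE_{\x,z}W(\x,z)\prod_{j=1}^rg_j(\x+\bb_jz^e)\Big|^{2^r}\leq\frac1{p^{r+1}}\sum_\Omega\EE_\x\prod_\omega\C^{|\omega|}W\Big(\x-\sum_j\omega_jh_j\bb_j,\ z_\omega\Big).
\end{equation}
This is \eqref{box3} for the function $(\x,a)\mapsto\sum_{z^e=a}W(\x,z)$ and the directions $(-\bb_j,1)$.

Take for $W$ the product of the factors of the second kind, times a unimodular function of $z$ that removes the absolute value in $\Gamma(\Q)$. The right-hand side of \eqref{cube} then contains $2^rn$ copies of $f$. The parts of degree $e_0$ of their shifts are $\boldsymbol\tau z_\omega^{e_0}$, where $\boldsymbol\tau$ runs over $n$ distinct nonzero vectors. Two such parts with the same $\omega$ agree only if $z_\omega=0$. Two with $\omega\neq\omega'$ agree for only $O(p)$ pairs $(z_\omega,z_{\omega'})$. The linear forms $a+\omega\cdot\h$ are pairwise independent, so in total $O(p^r)$ points of $\Omega$ are excluded. Apply Lemma \ref{dilation} with $R=p^{r+1}$.
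\end{proof}

The following lemma produces a system of this kind. It begins like Peluse's argument for three-term progressions \cite{Pel18}, with the fourth function carried along as a weight.

\begin{lemma}\label{three monomials}
Let $P_j=y^{d_j}$ for distinct $d_1,d_2,d_3$, in any order, and let $I=\{1,2,3\}$. Suppose that $|\Lambda|\geq\delta$ and $\delta^{16}\geq C/p$. Then there is a system of the form required in Lemma \ref{linear class}, with $e=d_2$, $e_0=d_3$, $r=4$, $n=16$ and $f=f_3$, for which $\Gamma\gg\delta^{16}$.
\end{lemma}

\begin{proof}
Put $W(\x,y)=f_2(\x+\v_2y^{d_2})f_3(\x+\v_3y^{d_3})$. On the set
$$\Theta=\{\y\in\FF_p^4:\ y_1^{d_1}-y_2^{d_1}-y_3^{d_1}+y_4^{d_1}=0\}$$
consider the functions
$$\kappa=y_1^{d_1}-y_3^{d_1},\qquad b=y_2^{d_2}-y_1^{d_2},\qquad b'=y_4^{d_2}-y_3^{d_2}.$$
Using \eqref{cube} with $\bb_1=\mathbf0$ and $\bb_2=\v_1$ to remove $f_0$ and $f_1$, we get
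\begin{equation}\label{first cube}
\delta^4p^3\leq\sum_{\y\in\Theta}\Big|\EE_\x W(\x,y_1)\overline{W(\x,y_2)W(\x+\kappa\v_1,y_3)}W(\x+\kappa\v_1,y_4)\Big|.
\end{equation}

Write $m_l=y_l^{d_1-d_2}$. Let $\Theta'$ be the set of $\y\in\Theta$ with nonzero coordinates for which the $m_l$ are distinct, the $y_l^{d_3}$ are distinct, and $m_1m_4\neq m_2m_3$. It is invariant under dilations, and $|\Theta\setminus\Theta'|\ll p^2$. To see this, note that any three coordinates of a point of $\Theta$ leave $O(1)$ choices for the fourth. This deals with every condition but the last. If the last one fails, then the numbers $a_l=y_l^{d_1}$ satisfy $a_1(a_2+a_3-a_1)=\zeta a_2a_3$ for one of $O(1)$ roots of unity $\zeta$. So $y_2,y_3$ leave $O(1)$ choices for $y_1$. We may thus restrict the sum in \eqref{first cube} to $\Theta'$ at the cost of a factor $2$.

We claim that
\begin{equation}\label{finite fibres}
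\text{$b$, $b'$ and any one of $\kappa,y_1,\dots,y_4$ determine $\y\in\Theta'$ up to $O(1)$ choices.}
\end{equation}
Take the gradients of the polynomial defining $\Theta$, of $b$ and of $b'$, and divide their $l$-th entries by $y_l^{d_2-1}$. Up to nonzero factors, they become
$$(m_1,-m_2,-m_3,m_4),\qquad(-1,1,0,0),\qquad(0,0,-1,1).$$
Their common kernel is spanned by $(m_3-m_4,\,m_3-m_4,\,m_1-m_2,\,m_1-m_2)$, which has no zero entry. The rescaled gradient of $\kappa$ is a nonzero multiple of $(m_1,0,-m_3,0)$, whose product with this vector is $m_2m_3-m_1m_4\neq0$. In each case of \eqref{finite fibres} we are therefore counting nonsingular solutions of four equations of degree at most $d$ in four unknowns. By B\'ezout's theorem there are at most $d^4$ of them.

Fix $b,b'$, and let $Y\subseteq\Theta'$ be the corresponding fibre. Put
$$F=\Delta_{b\v_2}f_2,\qquad F'=\overline{\Delta_{b'\v_2}f_2},\qquad\br(\y)=\kappa\v_1+(y_3^{d_2}-y_1^{d_2})\v_2.$$
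After translating $\x$ by $-\v_2y_1^{d_2}$, the contribution of $Y$ to \eqref{first cube} is $p\,\Xi_{b,b'}$, where
$$\Xi_{b,b'}=\frac1p\sum_{\y\in Y}\EE_\x F(\x)F'(\x+\br(\y))U(\x,\y).$$
Here $U$ is a unimodular function of $\y$ times four copies of $f_3$. The shift in the $l$-th copy is $\v_3y_l^{d_3}$ plus forms of degrees $d_1$ and $d_2$. We have $\EE_{b,b'}\Xi_{b,b'}\gg\delta^4$.

For points $\y^j\in Y$, write $\kappa_j=\kappa(\y^j)$ and $\br_j=\br(\y^j)$. The Cauchy--Schwarz inequality in $\x$, followed by a translation, gives
$$\Xi_{b,b'}^2\leq\frac1{p^2}\sum_{\y^1,\y^2\in Y}\EE_\x F'(\x)V(\x,\y^1,\y^2),$$
where
$$V(\x,\y^1,\y^2)=\overline{F'(\x+\br_2-\br_1)}\,U(\x-\br_1,\y^1)\,\overline{U(\x-\br_1,\y^2)}.$$
A second application, in $\x$ and the value of $\kappa_2-\kappa_1$, gives
$$\Xi_{b,b'}^4\leq\frac1{p^3}\sum_{\substack{\y^1,\dots,\y^4\in Y\\ \kappa_2-\kappa_1=\kappa_4-\kappa_3}}\EE_\x V(\x,\y^1,\y^2)\overline{V(\x,\y^3,\y^4)}.$$
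Let $\Omega\subseteq\FF_p^{16}$ be the union over $b,b'$ of these ranges of summation. It is invariant under dilations, and $|\Omega|\ll p^5$ by \eqref{finite fibres}. By H\"older's inequality, the sum over $\Omega$ is $\gg\delta^{16}p^5$.

Translate $\x$ by $-(\kappa_2-\kappa_1)\v_1$. The shifts of the four copies of $f_2$ are then forms of degree $d_2$. The parts of degree $d_3$ of the shifts of the sixteen copies of $f_3$ are the nonzero vectors $\v_3(y_l^j)^{d_3}$. Two of these with the same $j$ are distinct by the definition of $\Theta'$. If two with $j\neq j'$ agree, then \eqref{finite fibres} leaves $O(p^3)$ choices for $\y^j$, then $O(1)$ for $\y^{j'}$, $O(p)$ for a third point and $O(1)$ for the last. So only $O(p^4)$ points of $\Omega$ are excluded, and we apply Lemma \ref{dilation} with $R=p^5$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{control} for three monomials]
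Absorb the coefficients of the monomials into the $\v_j$ and $\phi_j$, and relabel so that $i=3$. Let $\delta=|\Lambda|$, and assume as before that $\delta^{s^3}\geq Cp^{-1/2}$. If $|I|=3$, apply Lemmas \ref{three monomials} and \ref{linear class}. If $|I|\leq2$, apply Lemma \ref{phases} with $N=8$ and $\mathcal B=\{(y,y'):y^{d_3}=y'^{\,d_3}\}$. When $|I|=2$, follow this by Lemma \ref{linear class} with $r=n=8$.

In each case we obtain a $\{d_3\}$-separated system of at most $2^{11}\leq T(4)$ copies of $f_3$ with $\Gamma\gg\delta^{2^{11}}$. Since $2^{11}\leq s$, Proposition \ref{separated} finishes the proof.
\end{proof}

\section{Degree lowering}\label{section lowering}

We prove Proposition \ref{twisted count} by induction on $|I|+\dim G$. If $I=\emptyset$, it follows from Lemma \ref{Weil} and the linear independence of the $P_j$. So let $I\neq\emptyset$, and assume that the proposition holds in all smaller cases. Its error term there is $O(\varepsilon)$, where $\varepsilon=p^{-K\gamma}\geq p^{-1/2}$. We must prove it for $I$ and $G$ with error $O(\varepsilon^{1/K})$. Put $\varepsilon_1=\varepsilon^{1/8^t}$.

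We shall use the following observation repeatedly. If $f_j$ is a $\v_j$-eigenfunction with eigenvalue $\psi$, then $\Lambda$ is an operator with index set $I\setminus\{j\}$, with $f_0$ replaced by $f_0f_j$ and with $\phi_j=\psi$. The induction hypothesis therefore applies to it. This includes the case where $f_j$ is $\v_j$-invariant.

For $j\in I$, linearity gives $\Lambda=\EE_\x f_j(\x)F_j(\x)$, where the \emph{dual function} $F_j$ is $1$-bounded and does not depend on $f_j$. Replacing $f_j$ by $\overline{F_j}$ turns $\Lambda$ into $\|F_j\|_2^2\geq|\Lambda|^2$.

Fix $i\in I$, and write $\v=\v_i$ and $F=F_i$. For $g:G\to\CC$, let $\nu(g)$ be the supremum of $|\Lambda|$ when $f_i=g$, taken over all choices of the other $1$-bounded functions and of the phases. This is a seminorm, and $\nu(g)\leq\|g\|_1$. The first lemma is a version of the counting result with an invariant factor in \cite{HS}.

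\begin{lemma}\label{invariant}
If $g$ is $1$-bounded and $\w$-invariant for some $\w\neq\mathbf0$, then $\nu(g)\leq\|g\|_\v+O(\varepsilon_1)$.
\end{lemma}

\begin{proof}
We have $\nu(\EE(g|\v))\leq\|g\|_\v$, and $g-\EE(g|\v)$ is $\w$-invariant. So we may assume that $\EE(g|\v)=0$. If $\w$ is parallel to $\v$, then $g=0$, so assume that it is not. Suppose for a contradiction that $f_i=g$ and $|\Lambda|\geq\eta$, where $\eta^{8^t}\geq C\varepsilon$.

Translate $\x$ by $n\w$, average over $n$, and apply the Cauchy--Schwarz inequality in $\x,y$ to remove $g$. For each value of the difference variable, the result is an operator with index set $I\setminus\{i\}$ and $\phi_i=0$. By the induction hypothesis,
\begin{equation}\label{along w}
|\Lambda|^2\leq\EE_{\x,n}|\Delta_{n\w}f_0(\x)|\,1_{\phi(\x)=\phi(\x+n\w)}\prod_{j\in I\setminus\{i\}}|\EE(\Delta_{n\w}f_j|\v_j)(\x)|+O(\varepsilon).
\end{equation}
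This holds for every choice of the phases and of the functions other than $g$. In particular, $|\Lambda|^2\leq\|f_j\|^2_{\w,\v_j}+O(\varepsilon)$ for $j\in I\setminus\{i\}$. Applying this with $\overline{F_j}$ in place of $f_j$ gives $\|F_j\|_{\w,\v_j}\gg\eta^2$.

Suppose that some such $\v_j$ is parallel to $\w$. By Lemma \ref{inverse}(i), we can replace $f_j$ by a $\v_j$-eigenfunction and still have $|\Lambda|\gg\eta^8$. The induction hypothesis applies to the new operator, and its main term vanishes because $\EE(g|\v)=0$. Hence $\eta^8\ll\varepsilon$, a contradiction.

So no $\v_j$ with $j\in I$ is parallel to $\w$. By Lemma \ref{inverse}(ii), we can replace $f_j$ by $u'u''$ and still have $|\Lambda|\gg\eta^8$. The $\v_j$-invariant factor $u''$ can be absorbed into $f_0$. Doing this for each $j\in I\setminus\{i\}$ in turn, we make every $f_j$ with $j\in I$ invariant under $\w$. The resulting operator has modulus $\eta_1\gg\eta^{8^{t-1}}$.

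It remains to make the phases invariant. Write $\Lambda=\EE_\x f_0(\x)H(\x)$, where $H(\x)$ is the average over $y$, and let $X=\{\x:|H(\x)|\geq\eta_1/2\}$. The choice $f_0=1_X\overline H/|H|$ gives $\Lambda\geq\eta_1/2$, so \eqref{along w} implies
$$\EE_{\x,n}1_X(\x)1_X(\x+n\w)1_{\phi(\x)=\phi(\x+n\w)}\gg\eta_1^2.$$
On each line in direction $\w$, let $\phi'$ be a most frequent value of $\phi$ among the points of $X$. Then $\{\x\in X:\phi(\x)=\phi'(\x)\}$ has density $\gg\eta_1^2$. If $H'$ is defined like $H$ with $\phi'$ in place of $\phi$, it follows that $\EE_\x|H'(\x)|\gg\eta_1^3$.

All the data in $H'$ are $\w$-invariant. With a suitable $f_0$, the quantity $\EE_\x|H'(\x)|$ is thus an operator on $G/\langle\w\rangle$, where the images of the $\v_j$ are nonzero. Its main term vanishes, so the induction hypothesis gives $\eta_1^3\ll\varepsilon$. This is a contradiction.
\end{proof}

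Next we need a form of the dual--difference interchange of \cite{PP}. For a given list $\w_1,\dots,\w_r$ and $\h\in\FF_p^r$, write $\Delta_\h=\Delta_{h_1\w_1}\cdots\Delta_{h_r\w_r}$ and $\h\cdot\w=\sum_jh_j\w_j$.

\begin{lemma}\label{interchange}
Let $r\geq0$, let $(u_\h)_{\h\in\FF_p^r}$ be $1$-bounded functions, and put $u_{\h,\h'}=\prod_\omega\C^{|\omega|}u_{\h^\omega}$. Then
$$\Big|\EE_{\x,\h}\Delta_\h F(\x)u_\h(\x)\Big|^{2^r}\leq\EE_{\h,\h'}\nu(u_{\h,\h'}).$$
\end{lemma}

\begin{proof}
The case $r=0$ is the definition of $\nu$. In general, write $F=\EE_yF^y$, where $F^y(\x+\v P_i(y))$ is the product of all factors of \eqref{operator} other than $f_i$. Every factor of $\Delta_\h F(\x)$ except $\C^rF(\x+\h\cdot\w)$ is independent of some $h_j$. Expand this one factor and apply \eqref{box1} for fixed $\x,y$. By H\"older's inequality, the left-hand side is at most
$$\EE_{\h,\h'}\Big|\EE_{\x,y}u_{\h,\h'}(\x)\prod_\omega\C^{|\omega|+r}F^y(\x+\h^\omega\cdot\w)\Big|.$$
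The product has the same form as $F^y(\x)$, with each $f_j$ replaced by a product of its copies and each $\phi_j$ by a signed sum of its translates.
\end{proof}

\begin{lemma}\label{smoothing}
For $r\geq1$ and nonzero $\w_1,\dots,\w_r,\w$, we have
$$\|F\|_{\w_1,\dots,\w_r,\w}^{2^{2r+1}}\leq\|F\|_{\w_1,\dots,\w_r,\v}+O(\varepsilon_1).$$
\end{lemma}

\begin{proof}
Take $u_\h=\overline{\EE(\Delta_\h F|\w)}$, so that $\EE_{\x,\h}\Delta_\h F(\x)u_\h(\x)=\|F\|_{\w_1,\dots,\w_r,\w}^{2^{r+1}}$. Each $u_{\h,\h'}$ is $\w$-invariant. By Lemmas \ref{interchange} and \ref{invariant} and the Cauchy--Schwarz inequality, it suffices to show that
\begin{equation}\label{smoothing goal}
\EE_{\h,\h'}\|u_{\h,\h'}\|_\v^2=\EE_{\h,n}\EE_{\x,\h'}\prod_\omega\C^{|\omega|}\Delta_{n\v}u_{\h^\omega}(\x)\leq\|F\|^2_{\w_1,\dots,\w_r,\v}.
\end{equation}
Each factor with $\omega\neq(1,\dots,1)$ is independent of some $h_j'$. For the remaining one,
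$$\Delta_{n\v}u_{\h'}=\EE_{l,l'}\Delta_{\h'}g_{l,l',n},\qquad\text{where}\quad g_{l,l',n}(\x)=\overline{F(\x+l\w)}F(\x+l'\w+n\v).$$
For fixed $\h,n,l,l'$, the only factor that depends on every $h_j'$ is $g_{l,l',n}(\x+\h'\cdot\w)$ or its conjugate. By \eqref{box2}, the average in \eqref{smoothing goal} is at most $\EE_{l,l',n}\|g_{l,l',n}\|_{\w_1,\dots,\w_r}$. Now \eqref{derivative}, with $W$ the span of $\v$ and $\w$, gives \eqref{smoothing goal}.
\end{proof}

\begin{lemma}\label{lowering}
For $r\geq0$, we have $\|F\|_{U^{r+2}(\v)}^{2^{2r+2}}\leq\|F\|_{U^{r+1}(\v)}+O(\varepsilon)$.
\end{lemma}

\begin{proof}
Take $\w_1=\dots=\w_r=\v$, and let $u_\h$ and $\psi_\h$ be given by Lemma \ref{inverse}(i) for $\Delta_\h F$. Then $\EE_{\x,\h}\Delta_\h F(\x)u_\h(\x)\geq\|F\|_{U^{r+2}(\v)}^{2^{r+2}}$. The function $u_{\h,\h'}$ is a $\v$-eigenfunction with eigenvalue $\psi_{\h,\h'}=\sum_\omega(-1)^{|\omega|}\psi_{\h^\omega}$, and $|u_{\h,\h'}|\leq|u_{\h'}|$. By Lemma \ref{interchange} and the induction hypothesis,
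$$\|F\|_{U^{r+2}(\v)}^{2^{2r+2}}\leq\EE_{\x,\h,\h'}|u_{\h'}(\x)|\,1_{\psi_{\h,\h'}(\x)=0}+O(\varepsilon).$$
The equation $\psi_{\h,\h'}(\x)=0$ can be written as $\psi_{\h'}(\x)=\sum_{j=1}^r\chi_j(\x,\h,\h')$, where $\chi_j$ does not depend on $h_j'$. By the formula for $u_{\h'}$, the last average is at most
$$\EE_\h\EE_{\x,\h'}\Big|\EE_n\Delta_{\h'}F(\x+n\v)\prod_{j=1}^re_p(\chi_j(\x,\h,\h')n)\Big|.$$
Replace the absolute value by a unimodular factor independent of $n$. Then \eqref{box2}, in the $r+1$ variables $h_1',\dots,h_r',n$, bounds this by $\|F\|_{U^{r+1}(\v)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{twisted count}]
Proposition \ref{control}, with $\overline F$ in place of $f_i$, gives nonzero $\w_1,\dots,\w_s$ such that
$$|\Lambda|^{2s^3}\ll\|F\|_{\w_1,\dots,\w_s}+p^{-1/2}.$$
Apply Lemma \ref{smoothing} $s$ times to replace each $\w_j$ by $\v$, and then apply Lemma \ref{lowering} $s-1$ times. Each application raises the norm to a power at most $4^s$. Hence
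\begin{equation}\label{U1}
|\Lambda|^{K_0}\ll\|F\|_\v+\varepsilon_1,\qquad\text{where }K_0=2s^34^{2s^2}.
\end{equation}
Since $t\leq s$ and $s\geq4$, we have $8^tK_0\leq K$.

Now $\|F\|_\v^2$ is the value of $\Lambda$ when $f_i$ is the $\v$-invariant function $\overline{\EE(F|\v)}$. By the induction hypothesis,
$$\|F\|_\v^2\leq\EE_\x|f_0(\x)|\,1_{\phi(\x)=0}\prod_{j\in I\setminus\{i\}}|\EE(f_j|\v_j)(\x)|+O(\varepsilon).$$
Whenever this average vanishes, \eqref{U1} gives $\Lambda=O(\varepsilon^{1/K})$.

If $|I|\geq2$, choose $j\in I\setminus\{i\}$. By linearity we may replace $f_j$ by $\EE(f_j|\v_j)$ with error $O(\varepsilon^{1/K})$, and the induction hypothesis then gives the required formula. If $I=\{i\}$, we may likewise replace $f_0$ by $f_01_{\phi=0}$, after which the phases disappear. The formula then follows from
$$\Big\|\EE_yf_i(\cdot+\v P_i(y))-\EE(f_i|\v)\Big\|_2\ll p^{-1/2},$$
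which is a consequence of Parseval's identity and Lemma \ref{Weil}.
\end{proof}

\section{Bounding the number of progressions from below}

\begin{proof}[Proof of Theorem \ref{count}]
Let $G$ be the span of $\v_1,\dots,\v_t$. Apply Proposition \ref{twisted count} with $I=\{1,\dots,t\}$ on each coset of $G$ in $\FF_p^D$, and average over the cosets. This gives the asserted formula with error $O(p^{-\gamma})$, where
$$\frac{t+1}\gamma\leq2(t+1)K^{2t}\leq2^{13s^3}\leq2^{2^{2^s}}=T(5k).$$
This proves cases (ii) and (iii). Case (i) follows because the breadth is at most $d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nonnegative}]
We bound the main term by an inequality of Chu \cite{Chu}, whose proof is short. With the convention $0/0=0$, we have $\EE_\x f(\x)/\EE(f|\v_i)(\x)\leq1$ for each $i$. H\"older's inequality therefore gives
$$\Big(\EE_\x f(\x)\Big)^{t+1}\leq\Big(\EE_\x f(\x)\prod_{i=1}^t\EE(f|\v_i)(\x)\Big)\prod_{i=1}^t\EE_\x\frac{f(\x)}{\EE(f|\v_i)(\x)}\leq\EE_\x f(\x)\prod_{i=1}^t\EE(f|\v_i)(\x).$$
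Now apply Theorem \ref{count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds}]
Let $|A|=\alpha p^D$, and suppose that $A$ contains no configuration \eqref{configuration} with $y\neq0$. For $f=1_A$, the left-hand side in Corollary \ref{nonnegative} is then at most $1/p$. Hence $\alpha^{t+1}\ll p^{-(t+1)c}$, and so $\alpha\ll p^{-c}$.
\end{proof}

\end{document}
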